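# A short proof of Sobolev's bound for the Widom coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. V. Sobolev proved that the coefficient $\mathcal B(a;f)$ in Widom's trace formula exists as a principal value, and satisfies an explicit bound, when $f$ has a singularity like $|t|^\gamma$ with $0<\gamma\le1$. We give a short, self-contained proof based on Hölder's inequality, Tonelli's theorem and one integration by parts in one variable. The proof also shows that the integral converges absolutely. For $\gamma<1$ it needs only $\lceil1/\gamma\rceil$ locally integrable derivatives of the symbol, and this number is optimal.

## 1. Introduction

Fix $\gamma\in(0,1]$ and $x_0\in\mathbb R$. Throughout, $f\in C(\mathbb R)\cap C^2(\mathbb R\setminus\{x_0\})$ is a complex-valued function with $[f]_2<\infty$, where

$$
[f]_m=\max_{0\le k\le m}\ \sup_{t\ne x_0}|t-x_0|^{k-\gamma}|f^{(k)}(t)|.
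$$

For $s,t\in\mathbb R$ and a real-valued symbol $a$, put

$$
U(s,t)=\int_0^1\frac{f((1-\theta)s+\theta t)-(1-\theta)f(s)-\theta f(t)}{\theta(1-\theta)}\,d\theta
$$

and

$$
\mathcal B(a;f)=\frac1{8\pi^2}\lim_{\varepsilon\downarrow0}\iint_{|x-y|>\varepsilon}\frac{U(a(x),a(y))}{|x-y|^2}\,dx\,dy. \tag{1}
$$

For smooth $f$ and suitable $a$, Widom [9] proved that $\mathcal B(a;f)=\operatorname{tr}\big(f(W(a))-W(f\circ a)\big)$, where $W(a)$ is the Wiener–Hopf operator with symbol $a$. Non-smooth $f$ arise in the study of fermionic entanglement entropy [4, 7].

### The known result

The following is the main theorem of [6]. Its right-hand side is understood to be finite.

**Theorem A** (Sobolev [6, Theorem 3.2]). *Let $p\in(1,\infty]$, let $N\ge\gamma^{-1}+p^{-1}$ be an integer, and let $a\in W^{N,p}_{\rm loc}(\mathbb R)$ be real-valued. Then the limit (1) exists, and*

$$
|\mathcal B(a;f)|\le C[f]_1\iint_{|x-y|>1}\frac{|a(x)-a(y)|^\gamma}{|x-y|^2}\,dx\,dy
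+C[f]_2\sum_{j\in\mathbb Z}\max_{1\le k\le N}\|a^{(k)}\|_{L^p(j,j+1)}^\gamma, \tag{2}
$$

*with $C$ independent of $a$, $f$ and $x_0$.*

The only earlier proof I know is the original one, which takes eight lemmas and an intermediate theorem. It splits $U$ into two non-symmetric halves, introduces a partition of unity, and integrates by parts in the truncated double integral. The resulting terms are estimated for polynomial symbols by counting critical points. General symbols are then reached by a polynomial approximation whose accuracy is tied to $\varepsilon$.

### What is new

We estimate the absolute value of the integrand,

$$
K(x,y)=\frac{|U(a(x),a(y))|}{|x-y|^2}.
$$

Let $n=\lceil1/\gamma\rceil$. For an interval $I$ put

$$
A(I)=\sum_{k=1}^n\|a^{(k)}\|_{L^1(I)}\quad\text{if }\gamma<1,
\qquad
A(I)=\|a'\|_{L^2(I)}\quad\text{if }\gamma=1.
$$

**Theorem 1.** *For every real-valued $a\in W^{n,1}_{\rm loc}(\mathbb R)$,*

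$$
\iint_{\mathbb R^2}K\le C[f]_1\iint_{|x-y|>1}\frac{|a(x)-a(y)|^\gamma}{|x-y|^2}\,dx\,dy
+C[f]_2\sum_{j\in\mathbb Z}A([j,j+1])^\gamma,
$$

*where $C$ depends only on $\gamma$.*

Theorem 1 implies Theorem A (see Section 3). Its proof needs no partition of unity, no counting of critical points and no approximation. It also strengthens Theorem A in two ways.

* The integral in (1) converges absolutely. The principal value had been regarded as necessary for small $\gamma$; see [7, Section 2.2].
* For $\gamma<1$, the bound (2) holds whenever $N\ge1/\gamma$ and $p\in[1,\infty]$. It fails if $N<1/\gamma$ (Section 4).

In particular, the proof covers the equality case $N=\gamma^{-1}+p^{-1}$. The arXiv version of [6] applies its Lemma 4.2 with $\gamma-\delta$ in place of $\gamma$, where $\delta>0$. As written, that step requires strict inequality.

### Related ideas

The first estimate in Lemma 1, and its use for $|x-y|>1$, are as in [6]. The second is a local form of Widom's observation [9] that $U$ vanishes quadratically on the diagonal when $f$ is smooth.

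We reduce the theorem to an $L^{1+\gamma}$ bound for the derivative of $|a-x_0|^\gamma$. Absolute continuity of roots of smooth functions goes back to Colombini, Jannelli and Spagnolo [1] and Tarama [8]. Ghisi and Gobbino [2] found the optimal integrability of the derivative, using higher order Glaeser inequalities. We obtain the bound we need directly, from Lemma 3. That lemma is a truncated version of the integration by parts behind the inequalities of Maz'ya and of Kałamajska and Peszek; see [3]. Lemma 2 is close in spirit to Mironescu's theorem on fractional powers of Sobolev functions [5].

None of these results is used below.

## 2. Three lemmas

Replacing $a$ by $a-x_0$ and $f$ by $f(\cdot+x_0)$, we assume that $x_0=0$. In Sections 2 and 3, $C$ denotes constants depending only on $\gamma$, and $I$ is a compact interval. Sobolev functions are identified with their continuous representatives.

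**Lemma 1.** *For all real $s,t$,*

$$
|U(s,t)|\le C[f]_1|s-t|^\gamma. \tag{3}
$$

*If $s\neq0$, then also*

$$
|U(s,t)|\le C[f]_2\frac{|s-t|^{1+\gamma}}{|s|}. \tag{4}
$$

*Proof.* Integrating the bound on $f'$ gives $|f(s)-f(t)|\le2\gamma^{-1}[f]_1|s-t|^\gamma$. With $s_\theta=(1-\theta)s+\theta t$, the integrand defining $U$ equals

$$
\frac{f(s_\theta)-f(s)}{\theta}+\frac{f(s_\theta)-f(t)}{1-\theta}.
$$

Its modulus is at most $C[f]_1|s-t|^\gamma\big(\theta^{\gamma-1}+(1-\theta)^{\gamma-1}\big)$. This proves (3).

If $|s-t|\ge|s|/2$, then (4) follows from (3). Otherwise $|f''|\le4[f]_2|s|^{\gamma-2}$ between $s$ and $t$. The numerator in the definition of $U$ is the error of linear interpolation, so its modulus is at most $\frac12\theta(1-\theta)|s-t|^2\max|f''|$. Hence

$$
|U(s,t)|\le2[f]_2|s|^{\gamma-2}|s-t|^2\le2[f]_2\frac{|s-t|^{1+\gamma}}{|s|}.\qquad\square
$$

For $\alpha>0$ and a real absolutely continuous function $u$, write

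$$
G_\alpha(u)=|u|^{\alpha-1}|u'|\quad\text{where }u\ne0,
\qquad
G_\alpha(u)=0\quad\text{where }u=0.
$$

The next lemma reduces the double integral to a single one.

**Lemma 2.** *If $a$ is real and absolutely continuous on $I$, then*

$$
\iint_{I\times I}K\le C[f]_2\Big(|I|+\int_IG_\gamma(a)^{1+\gamma}\Big).
$$

*Proof.* We may assume that $[f]_2=1$. Since $U$ is symmetric and $U(s,s)=0$, it suffices to integrate over the pairs with $|a(y)|\le|a(x)|$ and $a(y)\ne a(x)$. For such pairs $a(x)\ne0$.

*Pairs with $|x-y|>|a(x)|^\gamma$.* By (3), $K(x,y)\le C|a(x)|^\gamma|x-y|^{-2}$. The integral in $y$ is at most $C$, so these pairs contribute at most $C|I|$.

*Pairs with $|x-y|\le|a(x)|^\gamma$.* Move from $x$ towards $y$, and stop when $a$ first differs from $a(x)$ by $\frac14|a(x)-a(y)|$. Let $J$ be the interval traversed. Since $\frac14|a(x)-a(y)|\le\frac12|a(x)|$, every $z\in J$ satisfies

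$$
\tfrac12|a(x)|\le|a(z)|\le\tfrac32|a(x)|,
\qquad\text{and hence}\qquad
|x-y|\le2|a(z)|^\gamma.
$$

By (4) and Hölder's inequality,

$$
K(x,y)\le\frac{C}{|a(x)|\,|x-y|^2}\Big(\int_J|a'|\Big)^{1+\gamma}
\le C|x-y|^{\gamma-2}\int_J\frac{|a'(z)|^{1+\gamma}}{|a(z)|}\,dz.
$$

Enlarge $J$ to the set of all $z$ between $x$ and $y$ with $|x-y|\le2|a(z)|^\gamma$. Then integrate in $x$ and $y$ first, by Tonelli's theorem. For fixed $z$ with $a(z)\neq0$, the integral of $|x-y|^{\gamma-2}$ over the admissible pairs is at most

$$
2\int_0^{2|a(z)|^\gamma}h\cdot h^{\gamma-2}\,dh=C|a(z)|^{\gamma^2}.
$$

Since $|a'|^{1+\gamma}|a|^{\gamma^2-1}=G_\gamma(a)^{1+\gamma}$ where $a\neq0$, the lemma follows. $\square$

The last lemma passes from $u$ to $u'$ while lowering $1/\alpha$ by one.

**Lemma 3.** *Let $0<\alpha<1$, and define $\beta$ by $1/\beta=1/\alpha-1$. For every real $u\in W^{2,1}(I)$,*

$$
\int_IG_\alpha(u)^{1+\alpha}\le|I|+\frac1{\alpha^2}\Big(\beta\int_IG_\beta(u')+2\max_I|u'|^\beta\Big).
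$$

*Proof.* Write $g=G_\alpha(u)$, and let $J=(c,d)$ be a component of the open set $\{x\in\operatorname{int}I:u'(x)\ne0\}$. We claim that

$$
\alpha^2\int_{J\cap\{g>1\}}g^{1+\alpha}\le\beta\int_JG_\beta(u')+|u'(c)|^\beta+|u'(d)|^\beta. \tag{5}
$$

Changing the sign of $u$ if necessary, assume that $u'>0$ on $J$. On $J$ define

$$
w=(u')^\beta,\qquad
Q=(u')^\alpha\,|u|^{\alpha^2}\operatorname{sgn}u,\qquad
P=\max\{-w,\min\{Q,w\}\}.
$$

These functions are locally absolutely continuous on $J$. Indeed, $u'$ is positive and absolutely continuous, while $|u|^{\alpha^2}\operatorname{sgn}u$ is continuous, increasing, and $C^1$ except at the zero of $u$, if there is one. Away from that zero, the identity $\beta-\alpha=\alpha\beta$ gives

$$
|Q|=g^{-\alpha\beta}\,w.
$$

On $\{g>1\}$ we therefore have $|Q|<w$ and $P=Q$. Almost everywhere on this set,

$$
P'=\alpha^2g^{1+\alpha}+\alpha Q\,\frac{u''}{u'}\ \ge\ \alpha^2g^{1+\alpha}-\alpha\,G_\beta(u').
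$$

Almost everywhere on $\{g\le1\}$ we have $P=\pm w$, and so $|P'|=|w'|=\beta G_\beta(u')$. Here we use that two absolutely continuous functions have equal derivatives almost everywhere on the set where they agree. Since $\alpha<\beta$, the two cases give

$$
\alpha^2g^{1+\alpha}\,\mathbf 1_{\{g>1\}}\le P'+\beta\,G_\beta(u')\quad\text{a.e. on }J.
$$

Integrate over compact intervals increasing to $J$, and use $|P|\le w$. This proves (5).

Now sum (5) over all components. At most two boundary terms survive, because $u'$ vanishes at every endpoint that lies in the interior of $I$. Finally, $g=0$ where $u'=0$, and the set $\{g\le1\}$ contributes at most $|I|$ to $\int_Ig^{1+\alpha}$. $\square$

## 3. Proof of the theorems

We use the elementary bound

$$
\max_I|u|\le\|u\|_{L^1(I)}+\|u'\|_{L^1(I)}\qquad(u\in W^{1,1}(I),\ |I|\ge1). \tag{6}
$$

**Proof of Theorem 1.** The region $|x-y|>1$ gives the first term, by (3). The strip $|x-y|\le1$ is covered by the squares $[j,j+2]^2$, $j\in\mathbb Z$, and

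$$
A([j,j+2])^\gamma\le A([j,j+1])^\gamma+A([j+1,j+2])^\gamma.
$$

It therefore suffices to prove that

$$
\iint_{I\times I}K\le C[f]_2\,A(I)^\gamma\qquad\text{whenever }|I|=2. \tag{7}
$$

Write $A=A(I)$. If $A=0$, then $a$ is constant on $I$ and the integral vanishes. So let $0<A<\infty$. Replacing $a$ by $a/A$ and $f$ by $A^{-\gamma}f(A\,\cdot)$ preserves $[f]_2$ and divides $K$ by $A^\gamma$. We may thus assume that $A=1$. By Lemma 2, it remains to show that

$$
\int_IG_\gamma(a)^{1+\gamma}\le C. \tag{8}
$$

For $\gamma=1$ this is immediate, since $G_1(a)\le|a'|$. For $\gamma<1$ put

$$
\gamma_k=\frac1{1/\gamma-k},\qquad g_k=G_{\gamma_k}(a^{(k)}),\qquad 0\le k\le n-1.
$$

Since $n-1<1/\gamma\le n$, we have $0<\gamma_k<1$ for $k\le n-2$, and $1\le\gamma_{n-1}<\infty$. By (6), $|a^{(k)}|\le1$ on $I$ for $1\le k\le n-1$. In particular $g_{n-1}\le|a^{(n)}|$, so $\int_Ig_{n-1}\le1$.

Lemma 3, with $u=a^{(k)}$, $\alpha=\gamma_k$ and $\beta=\gamma_{k+1}$, gives

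$$
\int_Ig_k^{1+\gamma_k}\le C\Big(1+\int_Ig_{k+1}\Big),\qquad 0\le k\le n-2.
$$

As $g_k\le1+g_k^{1+\gamma_k}$, downward induction on $k$ bounds all these integrals by $C$. The case $k=0$ is (8). $\square$

**Proof of Theorem A.** On a unit interval $I$ we have

$$
A(I)\le C\max_{1\le k\le N}\|a^{(k)}\|_{L^p(I)}.
$$

For $\gamma<1$ this follows from $N\ge n$ and Hölder's inequality. For $\gamma=1$ and $p=\infty$ it is clear. For $\gamma=1$ and $p<\infty$ the hypothesis forces $N\ge2$, and it follows from (6) with $u=a'$.

Theorem 1 now bounds $\iint K$ by the right-hand side of (2). By dominated convergence, the limit (1) exists and satisfies (2). $\square$

## 4. Two complements

Neither statement in this section is needed for the proofs above.

### The number of derivatives is optimal

**Proposition 2.** *If $1\le N<1/\gamma$, then (2) fails for $f(t)=|t|^\gamma$, whatever the choice of $p\in[1,\infty]$ and $C$.*

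*Proof.* Choose a non-zero $\varphi\in C_c^\infty(0,1)$ with $\varphi\ge0$, and put

$$
a_m(x)=m^{-N}\sum_{j=0}^{m-1}\varphi(mx-j).
$$

These functions are supported in $[0,1]$, and their derivatives of orders $0,\dots,N$ are bounded uniformly in $m$. Hence the right-hand side of (2) stays bounded.

Since $\gamma<1$, the function $f$ is strictly concave on $[0,\infty)$. Thus $U(s,t)>0$ for distinct $s,t\ge0$. Moreover, $U$ is homogeneous of degree $\gamma$. Each of the $m$ squares $[j/m,(j+1)/m]^2$ therefore contributes $c\,m^{-N\gamma}$ to (1), with $c>0$ independent of $j$ and $m$. The rest of the plane contributes a non-negative amount. So $\mathcal B(a_m;f)\ge c\,m^{1-N\gamma}\to\infty$. $\square$

### Multi-scale symbols

The local estimate (7) also gives the multi-scale bound [6, Theorem 6.1], which is the form used in [7], now with absolute convergence.

**Corollary 3.** *Let $\tau,v$ be positive continuous functions on $\mathbb R$. Suppose that $|\tau(x)-\tau(y)|\le|x-y|$ for all $x,y$, and that $v(y)\le Mv(x)$ whenever $|x-y|<\tau(x)$. Let $a\in C^n(\mathbb R)$ be real-valued, with $|(a-a_0)^{(k)}|\le Mv\tau^{-k}$ for $0\le k\le n$ and some constant $a_0$. Then*

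$$
\iint_{\mathbb R^2}K\le C[f]_2\int_{\mathbb R}\frac{v(z)^\gamma}{\tau(z)}\,dz,
$$

*where $C$ depends only on $\gamma$ and $M$.*

*Proof.* Let $I_z$ be the interval of length $\tau(z)$ centred at $z$. On it, $\tau\ge\tau(z)/2$ and $v\le Mv(z)$. The measure $|x-y|^{-2}dx\,dy$ is invariant under affine changes of variable on the line. Rescaling $I_z$ to length $2$ and applying (7), we get

$$
\iint_{I_z\times I_z}K\le C[f]_2\,v(z)^\gamma.
$$

Integrate this inequality against $dz/\tau(z)$. If $|x-y|\le\tau(x)/8$ and $|z-x|\le\tau(x)/8$, then $\frac78\tau(x)\le\tau(z)\le\frac98\tau(x)$ and $x,y\in I_z$. So every pair with $|x-y|\le\tau(x)/8$ is counted with weight at least $2/9$. By symmetry, the same holds if $|x-y|\le\tau(y)/8$.

The remaining pairs satisfy $|x-y|>\frac18\max\{\tau(x),\tau(y)\}$. For them, (3) gives

$$
K(x,y)\le C[f]_1\,\frac{v(x)^\gamma+v(y)^\gamma}{|x-y|^2}.
$$

Integrating the first term in $y$ and the second in $x$ completes the proof. $\square$
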